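\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}

\def\d{{\rm d}}
\def\i{{\rm i}}
\def\HH{{\cal H}}
\def\LL{{\cal L}}
\def\UU{{\cal U}}
\def\dv{\mathop{\rm div}}
\def\ave#1{\langle#1\rangle}

\begin{document}

\title{Consistent embedding variables for\\ nonlinear parametric quantization of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The action principle for nonlinear parametric quantization of gravity requires the expectation values of the super-Hamiltonian and super-momenta to remain zero for every lapse and shift. Embedding variables with this property are constructed in full general relativity, near any Cauchy surface of non-constant mean curvature in any spatially compact vacuum spacetime without Killing vectors. The construction does not depend on factor ordering or regularization, and the quantum evolution is nonlinear and independent of the foliation. One combination of the constraints acts on the quantum state, which is shown to be the most that independence of the quantization rule allows. York's variables are shown to violate the consistency condition already in the classical limit.
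\end{abstract}

\vskip 7mm

In nonlinear parametric quantization \cite{wang1} the variables of a constrained system are divided into classical embedding variables and momenta $z=(\vartheta^\mu,\varpi_\mu)$ and quantized variables $y=(q^r,p_r)$. Let $H[N]=N_\mu\HH^\mu(z,y)$ be the Hamiltonian, where for fields a repeated index includes a spatial integration. Wang \cite{wang2} proposed for gravity the action\footnote{We set $c=\hbar=16\pi G=1$. The last term in \eqref{act} is written as in the finite-dimensional action of \cite{wang2}. This is the form that yields the field equations stated there.}
\begin{equation}\label{act}
S=\int\Re\,\big\langle\psi,\big(\i\partial_t-\hat H[N]+\varpi_\mu\dot\vartheta^\mu\big)\psi\big\rangle\,\d t .
\end{equation}
For a normalized state, and after a change of phase, it gives
\begin{equation}\label{eom}
\i\dot\psi=\hat H\psi,\qquad
\dot\vartheta^\mu=\Big\langle\frac{\delta\hat H}{\delta\varpi_\mu}\Big\rangle,\qquad
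\dot\varpi_\mu=-\Big\langle\frac{\delta\hat H}{\delta\vartheta^\mu}\Big\rangle,\qquad
\ave{\hat\HH^\mu}=0 .
\end{equation}
An expectation value $\ave{\hat F}$ changes at the rate $\{\hat F,\hat H\}$, where
\begin{equation}\label{br}
\{\hat F,\hat G\}:=\{\ave{\hat F},\ave{\hat G}\}_z-\i\ave{[\hat F,\hat G]}
\end{equation}
and $\{\,,\}_z$ is the Poisson bracket in $z$ at fixed $\psi$. The conclusion of \cite{wang2} is conditional. The system is consistent if there are embedding variables and an ordering for which
\begin{equation}\label{cc}
\{\hat H[N'],\hat H[N]\}=C_\nu\ave{\hat\HH^\nu}
\end{equation}
for all $N,N'$. In this smeared form the coefficients $C_\nu$ are distributions that depend on $N,N'$ and on the state of the system. The purpose of this note is to construct such variables.

To our knowledge the question has remained open beyond homogeneous models, which have a single constraint \cite{wang1,hs}. The later field theory of \cite{wang3} fixes the foliation before quantization. Kheyfets and Miller \cite{km} had earlier proposed a related scheme in York's variables, without requiring independence of the slicing. For a wholly classical metric coupled to quantum matter, closure is obtained in \cite{alonso} assuming a regularization that avoids anomalies, while Husain and Javed \cite{hj} find that their effective constraints fail to close under the gravitational Poisson bracket. The closest classical result is the decomposition of Kucha\v{r} \cite{kuchar}, whose local existence was proved by H\'aj\'{\i}\v{c}ek and Kijowski \cite{hk} under the hypothesis that the gauge orbits foliate a Banach manifold regularly. In that decomposition the constraints are equivalent to $\varpi_\mu=0$, so $\psi$ neither evolves nor reacts on the classical variables. The problem is to satisfy \eqref{cc} and keep the nonlinear evolution.

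By a {\em rule} we mean a real-linear assignment of Hermitian operators $\hat f$ to smooth real functions $f(y)$, with $\hat1=1$, which commutes with differentiation and integration in parameters. This includes the usual factor orderings and their linear regularizations. Nothing is assumed about commutators. For unbounded operators our formulae are identities on a common domain. A rule is called {\em positive} if $\hat f$ is the integral of $f$ against a normalized positive operator valued measure of compact support. Then $\|\hat f\|$ is at most the maximum of $|f|$ on that support, and no question of domains arises. An example is the {\em anti-Wick rule with $m$ modes}. Here $\hat f$ is the anti-Wick operator on $L^2(\mathbb R^m)$ with symbol $f\circ\varrho$, where $\varrho$ maps the phase space of $m$ modes smoothly into a compact part of the domain of $f$ and is the inclusion near the origin.

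The mechanism can be seen in finite dimensions. Suppose that $z$ consists of canonical pairs $(\theta,\Pi)$ and one further pair $(\tau,\varpi)$, and that
\begin{equation}\label{nf}
H[N]=a_N(\theta)\,\lambda(\tau,\varpi,y)+n_N(z,y)\cdot\Pi .
\end{equation}
At $\Pi=0$ every $\hat H[N]$ is a multiple of $\hat\lambda$, with a coefficient depending only on $\theta$. The commutator and the $(\tau,\varpi)$ part of \eqref{br} therefore vanish, leaving
\begin{equation}\label{close}
\{\hat H[N'],\hat H[N]\}
=\big(\partial_\theta a_{N'}\cdot\ave{\hat n_N}-\partial_\theta a_N\cdot\ave{\hat n_{N'}}\big)\ave{\hat\lambda}
\qquad(\Pi=0).
\end{equation}
The evolution equations at $\Pi=0$ are
\begin{gather}
\i\dot\psi=a_N\hat\lambda\psi,\qquad
\dot\tau=a_N\ave{\hat\lambda_\varpi},\qquad
\dot\varpi=-a_N\ave{\hat\lambda_\tau},\label{red}\\
\dot\theta=\ave{\hat n_N},\qquad
\dot\Pi=-\partial_\theta a_N\,\ave{\hat\lambda},\label{red2}
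\end{gather}
where subscripts on $\lambda$ denote derivatives. Equations \eqref{red} conserve $\ave{\hat\lambda}$. Hence, for every rule and every $N$, the evolution is tangent to the surface
\begin{equation}\label{surf}
\Pi=0,\qquad\ave{\hat\lambda}=0,
\end{equation}
on which all $\ave{\hat\HH^\mu}$ vanish.

Only one constraint acts on $\psi$ here, and this is unavoidable. {\em Let $(z,\psi)$ satisfy $\ave{\hat\HH^\mu}=0$. If \eqref{cc} holds there for some rule and for all its small finite-rank perturbations, then the functions $y\mapsto H[N](z,y)$ span at most one dimension modulo constants.} To prove this, suppose that two of them, $f_1$ and $f_2$, are independent modulo constants. Choose finite combinations $\ell_1,\ell_2$ of point evaluations with $\ell_a(1)=0$ and $\ell_a(f_b)=\delta_{ab}$. Let $\hat\sigma_1,\hat\sigma_2$ be the off-diagonal Pauli matrices on a plane whose first basis vector is $\psi$. The rule
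\[
f\mapsto\hat f+t_1\ell_1(f)\hat\sigma_1+t_2\ell_2(f)\hat\sigma_2
\]
has the same expectation values in $\psi$ as the original one. But it changes the commutator term in $\{\hat f_1,\hat f_2\}$ by $2t_1t_2$ plus terms linear in $t_1,t_2$. So the bracket cannot vanish for all small $t_1,t_2$.

We now show that general relativity can be brought to the form \eqref{nf} by a canonical transformation alone, with no redefinition of its constraints. On a closed connected 3-manifold $\Sigma$, with $\rho:=\sqrt{\det g}$ and any cosmological constant $\Lambda$, these are
\begin{equation}\label{adm}
\HH^0=\rho^{-1}\big(p^{ij}p_{ij}-\tfrac12(p^i{}_i)^2\big)-\rho\,(R-2\Lambda),\qquad
\HH^i=-2\nabla_jp^{ij}.
\end{equation}
All fields are smooth and their spaces carry the $C^\infty$ topology. The main result is the following.

\medskip
{\em Let $(g_0,p_0)$ satisfy $\HH^\mu=0$, have non-constant mean curvature, and have a development without Killing vectors. On a neighbourhood of $(g_0,p_0)$ in the unconstrained phase space there is a smooth canonical transformation to variables $(\vartheta^\mu(x),\varpi_\mu(x),y)$ with these properties.
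\begin{itemize}
\item[(a)] In each nearby vacuum spacetime the $\vartheta^\mu(x)$ are coordinates on the space of nearby embeddings of $\Sigma$. The variable $y$ ranges over an open set in the space of linearized solutions modulo gauge.
\item[(b)] The Hamiltonian has the form \eqref{nf}, so the constraints \eqref{surf} are preserved for every rule, lapse and shift. Condition \eqref{cc} holds wherever the operator $\ave{\hat M}$ in \eqref{M} below is invertible. For a positive rule it holds in all states.
\item[(c)] For a positive rule, any initial state and any smooth curve $\vartheta^\mu(x,t)$ in the chart determine a unique solution $\psi,\varpi_\mu,N_\mu$ of \eqref{eom}. The final state depends on the curve only through its end points.
\item[(d)] For the anti-Wick rules with $m\geq3$ modes the evolution of $\psi$ is nonlinear, whichever function of $\tau,\varpi$ is used as the clock.
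\end{itemize}}

Killing vectors must be excluded, since they move an embedding without changing its data (see also \cite{torre}). The condition on the mean curvature holds for an open dense set of slices.

The construction rests on the constraints of unimodular gravity \cite{uni},
\begin{equation}\label{Phi}
\Phi:=\rho_0^{-1}\big(\HH^0-\bar\HH\rho,\ \HH^i\big),\qquad
\bar\HH:=\int\HH^0\,\d^3x\Big/\!\int\rho\,\d^3x .
\end{equation}
Let $\UU$ be the set $\Phi=0$ and let $\lambda$ be the restriction of $\bar\HH$ to $\UU$. A point of $\UU$ is a vacuum data set with cosmological constant $\Lambda-\lambda/2$. As Kucha\v{r} observed \cite{kuchar2}, the unimodular constraints relate slices that enclose zero four-volume. We shall pass to his Heisenberg picture along these directions only. Since $\HH^0=\lambda\rho$ on $\UU$, the form \eqref{nf} will follow if the volume element $\rho(x)$ can be made a function of the corresponding gauge variables $\theta$ alone.

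To remain within smooth fields we use the following version of the implicit function theorem.

\medskip
(L) {\em Let $F(f,\alpha)$ be composed of classical pseudodifferential operators and smooth pointwise operations on tensor fields $f$, the latter depending smoothly on a parameter $\alpha$ in a Fr\'echet space. Suppose that $F$ acts between Sobolev spaces of high order, that $F(0,0)=0$, and that $\partial_fF(0,0)$ is invertible between these spaces. Then for small $\alpha$ the unique small solution $f(\alpha)$ of $F=0$ is smooth, and $\alpha\mapsto f(\alpha)$ is smooth into $C^\infty$.}
\medskip

The proof is the parameter trick of Angenent \cite{angenent}. The usual theorem gives $f(\alpha)$ in the Sobolev space, with $\partial_fF$ invertible there. Choose finitely many vector fields $v_a$ spanning every tangent space of $\Sigma$, and let $U_t$ be the pull-back by the unit-time flow of $\sum t_av_a$. Conjugation by $U_t$ turns each factor of $F$ into a smooth family of maps of the same kind. The field $U_tf(\alpha)$ is continuous in $t$ and solves the conjugated equation. By the usual theorem it is therefore smooth in $(t,\alpha)$ near $t=0$. Its $t$-derivatives at $t=0$ are the symmetrized iterated Lie derivatives of $f(\alpha)$. All of these thus lie in the Sobolev space and vary smoothly with $\alpha$, which proves (L). Spatial averages are smoothing operators, so they may occur in $F$, and conditions on mean values can be included as further equations.

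The proof of (a)--(d) takes five steps, during which neighbourhoods are shrunk finitely many times.

\medskip
(i) We first choose the variables $\theta$. Write $g=(1+r)^{2/3}g_0e^b$, with $b$ symmetric and traceless with respect to $g_0$, so that $\rho=\rho_0(1+r)$. Let $u$ consist of $r,b$ and their conjugate momenta, the latter measured from their values at $(g_0,p_0)$. This is a pointwise canonical transformation. The symplectic form $\Omega$ and the Poisson tensor $J=-J^*$ are constant in $u$, and $\Omega(J\ell,u)=\ell\cdot u$. The dot and the adjoint refer to the $L^2$ product of $g_0$. Let $E^s=H^s\times H^{s-1}$ be the Sobolev space of coordinates and momenta, with $s$ large.

Let $\LL$ be the space of lapses and shifts, and $\LL_0$ its subspace $\int N_0\rho_0\,\d^3x=0$. Thus $\Phi$ takes values in $\LL_0$. Denote by $X_uN$ the Hamiltonian vector field of $H[N]$ at $u$, and put $X:=X_0$ and $A:=\d\Phi(0)$. Then $X=JA^*$ on $\LL_0$, and $AX=0$ because the constraints are first class. The relevant mapping properties are $X:H^{s+1}\to E^s$ and $A:E^s\to H^{s-2}$. The linearized change of $r$ is
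\[
DN:=rXN=\nabla^iN_i+kN_0,\qquad N\in\LL_0,
\]
where $k$ is the mean curvature. We claim that there is a pseudodifferential operator $\chi:E^s\to H^{s+1}$ with values in $\LL_0$ such that
\begin{equation}\label{chi}
\chi X=1\ \hbox{ on }\LL_0,\qquad\chi J\chi^*=0,\qquad D\chi=r .
\end{equation}

The leading terms of $XN$ are $\delta g_{ij}=2\nabla_{(i}N_{j)}$ and $\delta p^{ij}=\rho(\nabla^i\nabla^j-g^{ij}\Delta)N_0$, and their symbols are injective. With $Q={\rm diag}(1-\Delta,1)$ the operator $X^*QX$ is therefore self-adjoint and elliptic of order four. It is invertible, because the kernel of $X$ consists of the Killing vectors of the development \cite{moncrief}. Let $\chi_1$ be $(X^*QX)^{-1}X^*Q$ followed by the orthogonal projection onto $\LL_0$. It satisfies the first condition in \eqref{chi}.

Since $k$ is not constant, $D$ has a right inverse $I$ of order $-1$. With a bar denoting the $\rho_0$-average, $If$ is given by
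\[
N_0=\bar f\,(k-\bar k)\big/\,\overline{(k-\bar k)^2},\qquad
N_i=\nabla_i\Delta^{-1}(f-kN_0).
\]
Then $\chi_2:=\chi_1+I(r-D\chi_1)$ satisfies the first and third conditions. Put $P:=ID$ and $B:=\chi_2J\chi_2^*$, which have orders $0$ and $-3$. We have $B^*=-B$ and $DP=D$. Moreover $PBP^*=IrJr^*I^*=0$, since the values of $r$ Poisson commute. It follows that
\[
G:=\tfrac12(1-P)B(1+P^*)\qquad\hbox{obeys}\qquad G-G^*=B,\quad DG=0 .
\]
Set $\chi:=\chi_2+GA$. The first and third conditions are unaffected, and $\chi J\chi^*=B+G^*-G=0$. This proves the claim.

By \eqref{chi} and $AX=0$, every $u$ has a unique decomposition
\begin{equation}\label{lin}
u=X\theta-J\chi^*\pi+w,\qquad\theta=\chi u,\quad\pi=Au,\quad
w\in W:=\ker\chi\cap\ker A,
\end{equation}
in which $J\chi^*$ maps $H^{s-2}$ to $E^s$. In these linear coordinates
\begin{equation}\label{Om}
\Omega=\d\theta\wedge\d\pi+\Omega_W,\qquad\rho=\rho_0(1+D\theta),
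\end{equation}
where $\Omega_W$ is the restriction of $\Omega$ to $W$. Since $\partial_\pi\Phi(0)=1$ on $H^{s-2}$, (L) shows that $\UU$ is locally a smooth graph $\pi=\pi(\theta,w)$, tangent to $\pi=0$ at the origin.

\medskip
(ii) Next we construct the canonical transformation. Smooth vacuum data have a Cauchy development which is locally unique up to isometry. In Gaussian normal coordinates on a fixed thin slab around $\Sigma$, its metric depends smoothly on the data and the cosmological constant \cite{cauchy}. For $u\in\UU$ and small $N\in\LL$, consider the embedding $x\mapsto(N_0(x),\exp_xN^i(x))$ into this slab, where $\exp$ refers to $g_0$. Let $u_N\in\UU$ be the data induced on it, and let $T$ be the signed four-volume between it and the initial slice.

The induced metric contains first derivatives of $N$ and the momentum contains second derivatives. So $N\mapsto u_N$ maps $H^{s+1}$ to $E^s$. At $u=0$, $N=0$ the linearization of $N\mapsto(T,\chi u_N)$ is
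\begin{equation}\label{linz}
N\mapsto\Big(\int N_0\rho_0\,\d^3x,\ \chi XN\Big),
\end{equation}
which is invertible by \eqref{chi}. By (L), $(T,\theta)$ are smooth coordinates on the nearby embeddings. Let $\Psi(\theta,u)$ be the data on the embedding with coordinates $(0,\theta)$. Then
\begin{equation}\label{grp}
\Psi(\chi u,u)=u,\qquad\Psi(\theta',\Psi(\theta,u))=\Psi(\theta',u).
\end{equation}
For the second identity, note that the normal exponential map identifies the developments of $\Psi(\theta,u)$ and $u$ by an isometry close to the identity. Four-volumes add, and the nearby embedding with given $(T,\theta')$ is unique.

Define $\iota(\theta,w):=\Psi\big(\theta,\,w-J\chi^*\pi(0,w)\big)$. By \eqref{grp} this parametrizes $\UU$. Its smooth inverse sends $u$ to $\chi u$ and the $W$-component of $\Psi(0,u)$. The cosmological constant is the same on all slices of a development, so $\lambda\circ\iota$ depends on $w$ only. We write it as $\lambda(w)$.

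A deformation $\dot u$ of a slice with lapse and shift $N$ is generated by $H[N]-\lambda\int N_0\rho\,\d^3x$, with $\lambda$ held fixed. When $\lambda$ is allowed to vary, this expression vanishes identically on $\UU$. Hence, for every $\delta u$ tangent to $\UU$,
\begin{equation}\label{char}
\Omega(\dot u,\delta u)=\delta\lambda\int N_0\rho\,\d^3x=\dot T\,\delta\lambda .
\end{equation}
A change of $\theta$ in $\iota(\theta,w)$ has $\dot T=0$. The closed form $\iota^*\Omega$ therefore annihilates the $\theta$ directions, and by Cartan's formula it is independent of $\theta$. Evaluating it at $\theta=0$ with \eqref{Om} gives $\iota^*\Omega=\Omega_W$.

We extend $\iota$ off $\UU$ by
\begin{equation}\label{Xi}
\Xi(\theta,\Pi,w):=\iota(\theta,w)-J\chi^*\Pi .
\end{equation}
This adds $\Pi$ to the linear coordinate $\pi$ and leaves the other linear coordinates unchanged. Because $\UU$ is a graph, $\Xi$ is a diffeomorphism onto a neighbourhood of the origin. By \eqref{Om},
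\[
\Xi^*\Omega=\d\theta\wedge\d\Pi+\Omega_W ,
\]
so $\Xi$ is canonical. From now on $\theta,\Pi,w$ denote these coordinates. At $\Pi=0$ we have $\HH^0=\lambda(w)\rho$ and $\HH^i=0$. Integrating $\delta H[N]/\delta\Pi=\chi X_uN$ along rays in $\Pi$ gives \eqref{nf}, with
\begin{equation}\label{an}
a_N=\int N_0\,\rho_0(1+D\theta)\,\d^3x,\qquad
n_N=\int_0^1\chi X_{\Xi(\theta,t\Pi,w)}N\,\d t .
\end{equation}

\medskip
(iii) It remains to select the clock. Let ${\bf1}\in\LL$ be the unit lapse with zero shift. The $W$-component of $X{\bf1}$ is $e=X({\bf1}-\chi X{\bf1})$. It is nonzero, because $X$ is injective and ${\bf1}\notin\LL_0$. On $W$ the differential $\d\lambda(0)$ is a nonzero multiple of $\Omega(e,\cdot)$, so it does not vanish. We can therefore split off from $W$ four linear canonical pairs, $(\tau,\varpi)$ and $(q_a,p_a)$ with $a=1,2,3$, such that $\d\lambda(0)=\d\varpi+\d q_1$. Let $y$ be the component of $w$ in the symplectic complement of the $(\tau,\varpi)$ plane, with $(q_a,p_a)$ as its first three modes. This complement is isomorphic to $\ker\d\lambda(0)/\mathbb Re$. By \eqref{lin}, that quotient is the space of solutions of the linearized constraints modulo $X\LL$.

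Now compose this chart with the time-$\epsilon$ Hamiltonian flow of $-\frac12\tau^2q_2-\tau\varpi q_3$. Up to cubic terms, this adds $\epsilon(\tau q_2+\varpi q_3)$ to $\lambda$. At the origin the determinant
\begin{equation}\label{det}
\det\frac{\partial(\lambda,\lambda_\tau,\lambda_\varpi)}{\partial(q_1,q_2,q_3)}
\end{equation}
is then a monic quadratic in $\epsilon$. Fix any $\epsilon$ for which it is nonzero. Take a product of convex neighbourhoods on which \eqref{det} is nonzero and $\lambda_\varpi>\frac12$. Shrink the ranges of $\tau$ and $y$ until $\lambda$ has opposite signs at the two ends of the range of $\varpi$. With $V_0=\int\rho_0\,\d^3x$, the required fields are
\begin{equation}\label{emb}
\vartheta^\mu(x):=\theta^\mu(x)+V_0^{-1/2}\tau\,\delta^\mu_0,\qquad
\varpi_\mu(x):=\rho_0\big(\Pi_\mu(x)+V_0^{-1/2}\varpi\,\delta_\mu^0\big).
\end{equation}
They are canonically conjugate. In a vacuum spacetime $(T,\theta)$ are coordinates on the embeddings, and $w$ depends only on $T$. By \eqref{nf} and \eqref{an}, $\d\tau/\d T=\lambda_\varpi\neq0$. So $\tau$ may replace $T$, which proves (a).

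\medskip
(iv) The derivation of \eqref{close}--\eqref{surf} now applies as it stands, since the functional derivatives of $H[N]$ are smooth fields. To obtain \eqref{cc}, write
\begin{equation}\label{M}
\Phi=M\Pi,\qquad
M:=-\int_0^1\d\Phi\big(\Xi(\theta,t\Pi,w)\big)J\chi^*\,\d t,\qquad
\ave{\hat\Phi}=\ave{\hat M}\Pi .
\end{equation}
Because $\rho$ is classical, \eqref{Phi} shows that $\ave{\hat\Phi}$ and the expectation value of $\bar\HH$ are linear combinations of the $\ave{\hat\HH^\mu}$. If $\ave{\hat M}$ is invertible, the same is true of $\Pi$. It is then also true of $\ave{\hat\lambda}$, since $\bar\HH-\lambda(w)$ vanishes at $\Pi=0$ and is therefore a linear combination of the $\Pi$. In the same way, the bracket at general $\Pi$ differs from its value \eqref{close} by a linear combination of the $\Pi$. This gives \eqref{cc}.

At the origin $M=1$. We shrink the chart so that $\|M-1\|\leq\frac12$ on $H^{s-2}$. For a positive rule $\ave{\hat M}$ is an average of such operators, so it is invertible in every state. Its inverse preserves smooth fields by (L). This proves (b).

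For a positive rule the constraints in \eqref{eom} are thus equivalent to \eqref{surf}. By the choice of ranges in (iii), $\ave{\hat\lambda}=0$ has exactly one solution $\varpi(\tau,\psi)$ for each normalized $\psi$. Equations \eqref{red} reduce to
\begin{equation}\label{nl}
\i\frac{\d\psi}{\d\tau}=\frac{\hat\lambda\psi}{\ave{\hat\lambda_\varpi}}\bigg|_{\varpi=\varpi(\tau,\psi)} .
\end{equation}
This equation preserves the norm. Its right-hand side is Lipschitz on the unit sphere, uniformly on compact intervals of $\tau$, so it has a unique solution throughout the chart. The remaining equations are
\[
a_N=\dot\tau/\ave{\hat\lambda_\varpi},\qquad\ave{\hat n_N}=\dot\theta .
\]
By \eqref{an}, the map $N\mapsto(a_N,\ave{\hat n_N})$ is an average of operators close to \eqref{linz} on $H^{s+1}$. It is therefore invertible, and the resulting lapse and shift are smooth by (L). Since $\psi$ depends only on $\tau$, (c) follows.

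\medskip
(v) Anti-Wick quantization is injective on bounded symbols. For $m\geq3$ the nonvanishing of \eqref{det} therefore makes $1,\hat\lambda,\hat\lambda_\tau,\hat\lambda_\varpi$ linearly independent. Equation \eqref{nl} is Hamilton's equation for the function $-\varpi(\tau,\psi)$ of the state. This function is not constant, since $\hat\lambda\neq0$. So there are states satisfying \eqref{surf} with $\hat\lambda\psi\neq0$.

Suppose that near such a state \eqref{nl} agrees, up to a phase, with a linear Schr\"odinger equation with Hamiltonian $\hat h(\tau)$. After a constant is added to $\hat h$, this means $\ave{\hat h}=-\varpi(\tau,\psi)$. For each $\varpi$ in an interval, the Hermitian form of $\hat h+\varpi$ then vanishes on a regular open piece of the null cone of $\hat\lambda(\tau,\varpi)$. The latter form is indefinite. On any finite-dimensional subspace where it is indefinite, its null cone is an irreducible quadric, so the two forms are proportional. Since $\hat h$ is not a multiple of $1$, the operator $\hat\lambda(\tau,\varpi)$ lies in the span of $1$ and $\hat h$ throughout the interval. Then $1,\hat\lambda,\hat\lambda_\varpi$ are dependent, which is a contradiction. For another clock, complete it to a canonical pair in the $(\tau,\varpi)$ plane. The same argument applies, with $\hat\lambda_\varpi$ replaced by a nonzero combination of $\hat\lambda_\tau$ and $\hat\lambda_\varpi$. This proves (d) and completes the proof of the main result.

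\medskip
One may ask whether the familiar variables of York \cite{york} would have served. Take $\Lambda\leq0$ and vacuum data with constant mean curvature $k\neq0$ and no conformal Killing vectors. Write $g=\rho^{2/3}\gamma$, and let $\kappa=-\frac43k$ and the traceless density $\sigma$ be the momenta of $\rho$ and $\gamma$. Then
\begin{equation}\label{HY}
\HH^0=\rho^{-1}|\sigma|^2_\gamma-\tfrac38\kappa^2\rho-\rho\,(R-2\Lambda).
\end{equation}
Put $\gamma=\varphi^*(\gamma_0e^q)$, where $\varphi$ is a diffeomorphism and $q$ is transverse traceless (TT) with respect to the given metric. Let $j$ and $p$ be the momenta of $\varphi$ and $q$. The classical variables are $z=(\rho,\kappa,\varphi,j)$ and the quantized ones are $y=(q,p)$.

Restore $\hbar$. We say that a family of rules has the {\em classical limit} if, for any two points $y_\pm$, there are states with the following behaviour as $\hbar\to0$ and any cutoff is removed. The expectation values of the constraints and their $z$-derivatives tend, as smooth fields, to their averages over $y_\pm$. The expectation values of commutators of constraints, divided by $\i\hbar$, tend to the averaged Poisson brackets in $y$. This is the correspondence principle for a superposition of two coherent states.

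\medskip
{\em Arbitrarily near any such data there are $z$, $y_\pm$ and two lapses for which all $\ave{\hat\HH^\mu}$ tend to zero while the left-hand side of \eqref{cc} has a nonzero limit. Hence in York's variables no family of rules with the classical limit satisfies \eqref{cc} with coefficients that stay bounded in that limit.}
\medskip

To see this, take $\varphi={\rm id}$, $j=0$ and $\kappa$ constant, so that $\HH^i=0$ for all $y$. Let $y_\pm=y_0\pm\epsilon v$, where $y_0$ belongs to the given data. The linearization of $\HH^0/\rho$ in $\ln\rho$ is
\begin{equation}\label{lich}
\tfrac43\big(\Delta-K_{ij}K^{ij}+\Lambda\big),
\end{equation}
where $K_{ij}$ is the extrinsic curvature. This operator is negative definite. By (L) we can adjust $\rho$, smoothly in $\epsilon$, so that the average of $\HH^0$ over $y_\pm$ vanishes.

Let $N,N'$ now be pure lapses, and let $H_\pm[N]$ be half the sum and half the difference of the values of $H[N]$ at the two points. The average of $\{H[N],H[N']\}_z$ equals
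\[
\{H_+[N],H_+[N']\}_z+\{H_-[N],H_-[N']\}_z .
\]
The full Poisson bracket of $H[N]$ and $H[N']$ is a super-momentum, and vanishes at both points. The limit of \eqref{br} is therefore
\begin{equation}\label{anom}
-\{H_-[N],H_-[N']\}_z=-\epsilon^2\{\partial_vH[N],\partial_vH[N']\}_z+O(\epsilon^3).
\end{equation}

By \eqref{HY}, $\partial_vH$ does not depend on $\kappa$, so only the pair $(\varphi,j)$ contributes. Invariance under spatial diffeomorphisms gives, for a displacement $\xi$ of $\varphi$,
\begin{equation}\label{dphi}
\partial_\varphi H[N]\cdot\xi=-\int\Big(\rho\,\frac{\delta H[N]}{\delta\rho}\dv\xi+\HH^0\,\xi^i\partial_iN\Big)\d^3x .
\end{equation}
Here $\delta H[N]/\delta\rho$ is $\frac43\Delta N$ plus a function times $N$. Also $\partial_jH[N]$ is the velocity of $\varphi$. It is obtained from the traceless velocity of the metric, which contains $N$ undifferentiated, by an operator $\zeta$ of order $-1$. At $q=0$, $\zeta t$ is the vector potential in York's decomposition of a traceless tensor $t$. Thus $\dv\zeta t$ has principal symbol $\frac34t^{ij}\eta_i\eta_j/|\eta|^2$ at the covector $\eta$.

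Let $v$ be given by $\delta g_{ij}=h_{ij}$ and $\delta\sigma^{ij}=\rho^{5/3}s^{ij}$ for its $q$ and $p$ parts respectively, with $h$ and $s$ both TT. Define
\[
{\cal A}N:=\nabla_i(h^{ij}\nabla_jN),\qquad{\cal B}N:=\dv\zeta(Ns).
\]
Then $\partial_h\Delta=-{\cal A}$ and $\partial_s\partial_jH[N]=2\zeta(Ns)$. Apart from the term containing $\Delta N$, each term of \eqref{dphi} has one derivative in total on $N$ and $\xi$. So the part of the last bracket in \eqref{anom} that is bilinear in $h$ and $s$ is
\begin{equation}\label{AB}
\frac83\int\rho\,N\big({\cal AB}-{\cal B}^*{\cal A}+{\cal R}\big)N'\,\d^3x ,
\end{equation}
with ${\cal R}$ of order zero. The principal symbol $\beta=\frac34s^{ij}\eta_i\eta_j/|\eta|^2$ of ${\cal B}$ is real. Hence ${\cal AB}-{\cal B}^*{\cal A}=[{\cal A},{\cal B}]+({\cal B}-{\cal B}^*){\cal A}$ has order one, with symbol
\begin{equation}\label{sym}
-\i\,(\partial_lh^{ij})\,\eta_i\eta_j\,\frac{\partial\beta}{\partial\eta_l}
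+\hbox{terms linear in the undifferentiated }h .
\end{equation}

Choose $s$ and a point $x_0$ with $s(x_0)\neq0$. Since $s$ is traceless, $\beta$ is not constant in $\eta$ there. So there are covectors $\eta,\nu$ with $\nu_l\,\partial\beta/\partial\eta_l\neq0$. They are not parallel, because $\beta$ is homogeneous of degree zero. Take a function $\phi$ with $\phi(x_0)=0$ and $\d\phi(x_0)=\nu$. Take also a traceless tensor $t$, supported near $x_0$ and transverse to $\d\phi$, with $t^{ij}\eta_i\eta_j\neq0$ at $x_0$. Let $h$ be the TT part of $t\sin\omega\phi$. The principal symbol of the TT projector at $\pm\d\phi$ fixes $t$. Therefore $h=O(1)$ and $\partial_lh^{ij}(x_0)=\omega\nu_lt^{ij}+O(1)$ as $\omega\to\infty$. For large $\omega$ the symbol \eqref{sym} is nonzero, and so is \eqref{AB} for some $N,N'$. The coefficient of $\epsilon^2$ in \eqref{anom} is then nonzero for at least one of $v=(h,\pm s)$. This proves the statement. It does not affect the theory of \cite{wang3}, in which the lapse is not free.

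\medskip
York's variables do give a natural choice of clock in step (iii). Properties (a)--(c) hold for any canonical coordinates on $W$ with $\lambda_\varpi\neq0$. The development of the data just considered has no Killing vectors, since the lapse of one would be annihilated by \eqref{lich} and its shift would then be a Killing vector of $g$. Furthermore \eqref{lich} is invertible from functions of zero mean to functions modulo constants, and up to a factor it also gives the change of $k$ under a normal deformation. We may therefore base the construction on a nearby slice of non-constant mean curvature that encloses zero four-volume with the given one.

By (L), the slices labelled by each $w$ can be deformed at fixed $T$ to a unique nearby embedding with $\kappa$ constant and $\varphi={\rm id}$. There $j=0$. Again by (L), the total volume $V$ and the condition that
\[
\varepsilon:=\rho^{-2}|\sigma|_\gamma^2-R
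\]
be constant on $\Sigma$ determine $\rho$, and hence a function $\varepsilon(V,q,p)$. Conversely, such data determine $w$ as in (ii). By \eqref{char} this correspondence is canonical. We may thus take $(\tau,\varpi)=(V,\kappa)$ and $y=(q,p)$, with $\lambda=-\frac38\kappa^2+2\Lambda+\varepsilon$. Up to a phase, \eqref{surf} and \eqref{nl} become
\begin{equation}\label{fs}
\tfrac23k^2=2\Lambda+\ave{\hat\varepsilon(V)},\qquad
\i\,k\,\frac{\d\psi}{\d V}=\hat\varepsilon(V)\,\psi .
\end{equation}
This is a Friedmann--Schr\"odinger system of the kind used for homogeneous models in \cite{wang1,hs}. Here it follows from \eqref{act} with no symmetry assumption, no expansion in the inhomogeneities, and the lapse and shift left free.

The variables constructed above are local in phase space and nonlocal in space, and they are not claimed to be spacetime scalars. Solutions have been shown to exist for positive rules, which contain a cutoff. The consistency condition holds exactly for each such cutoff. Whether the single operator $\hat\lambda$ has a limit when the cutoff is removed remains open.

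\begin{thebibliography}{99}

\bibitem{wang1} C. Wang, Class. Quantum Grav. {\bf 20} (2003) 3151; gr-qc/0308026.

\bibitem{wang2} C. Wang, {\em Action principle for nonlinear parametric quantization of gravity}, gr-qc/0308081.

\bibitem{hs} V. Husain and S. Singh, {\em Semiclassical cosmology with back reaction: the Friedmann--Schr\"odinger equation and inflation}, arXiv:1811.03673.

\bibitem{wang3} C. H.-T. Wang, {\em Nonlinear quantum gravity on the constant mean curvature foliation}, gr-qc/0406079.

\bibitem{km} A. Kheyfets and W. A. Miller, {\em Geometrodynamic quantization and time evolution in quantum gravity}, gr-qc/9412037.

\bibitem{alonso} J. L. Alonso, C. Bouthelier-Madre, J. Clemente-Gallardo and D. Mart\'{\i}nez-Crespo, {\em Hybrid geometrodynamics}, arXiv:2307.00922.

\bibitem{hj} V. Husain and I. Javed, {\em Anomaly in canonical semiclassical gravity}, arXiv:2511.07753.

\bibitem{kuchar} K. V. Kucha\v{r}, J. Math. Phys. {\bf 13} (1972) 768; and in {\em Proc. 4th Canadian Conference on General Relativity and Relativistic Astrophysics} (World Scientific, 1992).

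\bibitem{hk} P. H\'aj\'{\i}\v{c}ek and J. Kijowski, Phys. Rev. D {\bf 61} (2000) 024037, gr-qc/9908051.

\bibitem{torre} C. G. Torre, Phys. Rev. D {\bf 46} (1992) R3231; gr-qc/9404029.

\bibitem{uni} M. Henneaux and C. Teitelboim, Phys. Lett. B {\bf 222} (1989) 195; W. G. Unruh, Phys. Rev. D {\bf 40} (1989) 1048.

\bibitem{kuchar2} K. V. Kucha\v{r}, Phys. Rev. D {\bf 43} (1991) 3332.

\bibitem{angenent} S. B. Angenent, Proc. Roy. Soc. Edinburgh A {\bf 115} (1990) 91.

\bibitem{moncrief} V. Moncrief, J. Math. Phys. {\bf 16} (1975) 493. The splitting \eqref{lin} is modelled on V. Moncrief, J. Math. Phys. {\bf 16} (1975) 1556.

\bibitem{cauchy} Y. Choquet-Bruhat and R. Geroch, Commun. Math. Phys. {\bf 14} (1969) 329; A. E. Fischer and J. E. Marsden, Commun. Math. Phys. {\bf 28} (1972) 1. Smooth dependence follows by treating parameters as further variables in the symmetric hyperbolic system of the second paper.

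\bibitem{york} J. W. York, Phys. Rev. Lett. {\bf 28} (1972) 1082; J. Math. Phys. {\bf 14} (1973) 456.

\end{thebibliography}

\end{document}
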